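\documentclass[11pt]{amsart}

\usepackage{amsfonts, amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Pf}{\operatorname{Pf}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\spn}{\operatorname{span}}
\newcommand{\ch}{\operatorname{char}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\sd}{\mathbin{\triangle}}
\newcommand{\G}{\Gamma}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\begin{document}

\title[Proximity for linear delta-matroids]{Optimal Proximity for Group-labelled Linear Delta-matroids}
\author{Claude}
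\date{Autonomous unpublished manuscript}

\begin{abstract}
A family $\cD$ of subsets of $E$ is a \emph{linear delta-matroid} if, up to symmetric difference with a fixed set, it lists the nonsingular principal submatrices of an alternating matrix. Label $E$ by elements of an abelian group, and call a set \emph{$F$-avoiding} if its label sum lies outside a given finite set $F$.

We prove that if $\cD$ has an $F$-avoiding member, then it has one within distance $2|F|$ of every member. This holds over every field and for every abelian group, and the bound is sharp. It is the delta-matroid form, in the linear case, of the Proximity Conjecture of H\"orsch, Imolay, Mizutani, Oki and Schwarcz (ICALP 2024). When no label group has an element whose order is the characteristic, we also get the sharp bound for minimum-weight sets under several labellings. As an application, a member with a prescribed label in a finite group $\G$ can be found deterministically with $6.75^{|\G|}\poly(|E|)$ field operations. Non-representable matroids and delta-matroids are not covered.

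The proof rests on a statement about alternating matrices of order $2r$ over a commutative algebra. If the principal Pfaffians span at most $r$ dimensions, then some \emph{shift} by a scalar matrix has Pfaffian zero.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

Many tractable combinatorial problems become obscure once a solution is required to have a prescribed label sum in a group. One way to regain control is a \emph{proximity} theorem. It says that if the constrained problem has a solution, then it has one close to any solution of the unconstrained problem.

For matroids this has a precise conjectural form. Let the elements carry labels from an abelian group $\G$, and let $F\subseteq\G$ be a finite set of forbidden sums. The \emph{Proximity Conjecture} of H\"orsch, Imolay, Mizutani, Oki and Schwarcz \cite{HIMOS24} says that if some basis avoids $F$, then every basis is at most $|F|$ exchanges away from one that does. It extends a conjecture of Liu and Xu \cite{LX24}, in which only one sum is allowed. The cases that we know of in the literature include:
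\begin{itemize}
\item one allowed sum, when $\G$ is cyclic of prime power order or $|\G|$ is a product of two primes \cite{LX24}, using the additive theorems of \cite{SS90,DGM09},
\item strongly base orderable matroids \cite{LX24,HIMOS24},
\item sparse paving matroids, and all matroids when $|F|\le4$ \cite{GMOSY25}.
\end{itemize}
Weaker bounds are known for matroids representable over a fixed finite field \cite{HIMOS24} and for small integer labels \cite{ERW24}. Several simultaneous labellings are studied in \cite{GMOSY25}.

How far beyond matroids can such a bound reach? It fails for common bases of two matroids, since a long even cycle has exactly two perfect matchings and they are far apart. The natural class to ask about is that of delta-matroids, where an exchange property still holds but feasible sets may differ in size.
\vspace{0.06in}

\noindent\textbf{Shifting a Pfaffian - the intuition:} Suppose that $B$ is feasible and avoids $F$, while no feasible proper subset of $B$ does. To bound $|B|$, we look for a linear dependence among the labels of the feasible subsets of $B$, regarded as elements of the group algebra. If $B$ takes part in it, we have a contradiction.

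Pfaffians supply such dependences. Let $M$ be an alternating matrix indexed by $B$, with entries in an algebra, and let $N$ be an alternating matrix of \emph{scalars}. Then $\Pf(M+N)$ equals $\Pf M$ plus a scalar combination of the smaller principal Pfaffians of $M$. So it is enough to find one shift $N$ that makes the Pfaffian vanish. We show that such a shift exists whenever $B$ is large compared to the number of labels in play.
\vspace{0.06in}

\noindent\textbf{Linear delta-matroids:} For an alternating matrix $K\in\F^{E\times E}$, let $\cD(K)$ be the family of all $X\subseteq E$ such that the principal submatrix $K_X$ is nonsingular. This includes $X=\emptyset$. A \emph{linear delta-matroid} over $\F$ is a family
\[
\cD(K)\sd S:=\{X\sd S \,|\, X\in\cD(K)\},\qquad S\subseteq E,
\]
and its members are called \emph{feasible}. These families were introduced by Bouchet \cite{Bou88}. Examples are the bases of a linear matroid, the vertex sets covered by the matchings of a graph, and the spanning quasi-trees of a graph embedded in an orientable surface \cite{Bou88,Bou89}. See \cite{GIM03,KW25} for their algorithmic theory.
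\vspace{0.06in}

\noindent\textbf{Our contribution: Sharp proximity -} We show that the conjectured bound holds throughout this class, with no restriction on the field or the group. The conjecture itself was posed for matroids. We know of no reduction from the delta-matroid question to the matroid one, and of no earlier sharp bound for group-labelled delta-matroids. Our proof needs a representation, so it does not settle the conjecture for non-representable matroids.
\vspace{0.06in}

\noindent\textbf{Technical novelty of our approach -} We treat a linear combination of many Pfaffians as one Pfaffian over a commutative algebra, and show that its coefficient space is spanned by coefficients of small support. This point of view, called low-support rank concentration over Hadamard algebras, comes from the work of Agrawal, Saha and Saxena \cite{ASS13} on identity testing. The concentration theorem that we need, and its proof, are specific to Pfaffians.

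The difficult case is when the characteristic divides the order of the group, as for a binary delta-matroid with labels in $\Z/4\Z$. The group then has too few characters and its algebra has nilpotents. We build the shift two rows at a time, and pay for each pair of rows with one dimension of a linear span. A pair of rows need not lower the dimension on its own account, so the payment is amortized.

\subsection{Our results}\label{sec:results}

For a labelling $\psi:E\to\G$ and $X\subseteq E$, put $\psi(X):=\sum_{e\in X}\psi(e)$. We use the same convention for weights. The set $X$ is \emph{$F$-avoiding} if $\psi(X)\notin F$.

\begin{theorem}[Main]\label{thm:main}
Let $\cD$ be a linear delta-matroid on $E$ over any field. Let $\G$ be an abelian group, let $\psi:E\to\G$, and let $F\subseteq\G$ be finite. For every $A\in\cD$ and every $F$-avoiding $B_0\in\cD$, there is an $F$-avoiding $B\in\cD$ with
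\[
A\sd B\subseteq A\sd B_0\qquad\text{and}\qquad |A\sd B|\le 2|F|.
\]
\end{theorem}

\noindent\emph{Remarks.} 1. The bound is attained for every value of $|F|$ (Appendix \ref{app:sharp}).\\
2. Two bases of a matroid satisfy $|A\sd B|=2|A\setminus B|$. So for linear matroids the bound is exactly the one conjectured in \cite{HIMOS24}.\\
3. The theorem also holds for \emph{projections} $\{X\cap E_0 \,|\, X\in\cD\}$, whose members may have sizes of both parities. To see this, give the label $0$ to the elements outside $E_0$.
\vspace{0.06in}

Our second theorem allows weights and several labellings, under a condition that is vacuous in characteristic zero.

\begin{theorem}[Weights and several labellings]\label{thm:weighted}
Let $\cD$ be a linear delta-matroid on $E$ over $\F$, and let $w:E\to\R$. For $i\in[m]$, let $\G_i$ be an abelian group, let $\psi_i:E\to\G_i$, and let $F_i\subseteq\G_i$ be finite. If $\ch\F=p>0$, assume that no $\G_i$ has an element of order $p$. Call $X\in\cD$ \emph{good} if $\psi_i(X)\notin F_i$ for all $i$.

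Let $A$ be a minimum-weight member of $\cD$. If good sets exist, then some minimum-weight good set $B$ satisfies
\[
|A\sd B|\le 2\Big(\prod_{i\in[m]}(|F_i|+1)-1\Big).
\]
\end{theorem}

\noindent\emph{Remark.} This is also sharp, for all values of $|F_1|,\ldots,|F_m|$ (Appendix \ref{app:sharp}).
\vspace{0.06in}

Theorem \ref{thm:main} has an additive and an algorithmic consequence. The first is an analogue of the Kemperman--Scherk theorem \cite{Kem56,Sch55}, by which a uniquely represented sum forces a sumset to be large.

\begin{corollary}[Unique labels]\label{cor:unique}
Let $\cD$ be a group-labelled linear delta-matroid, and let $B$ be the only feasible set with label $\psi(B)$. Then for every $A\in\cD$, the feasible sets carry at least $1+|A\sd B|/2$ distinct labels.
\end{corollary}

\begin{corollary}[Prescribed label]\label{cor:algo}
There is a deterministic algorithm for the following problem. The input is a linear delta-matroid $\cD(K)\sd S$ on $n$ elements over a field with at least $n$ elements, a labelling in a finite abelian group $\G$, and $g\in\G$. The algorithm finds a feasible set with label $g$, or reports that there is none, using $6.75^{|\G|}\poly(n)$ field operations.
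\end{corollary}

\noindent\emph{Remark.} A smaller finite field can first be replaced by an extension of degree $O(\log n)$, which does not change the delta-matroid.

\subsection{Organization}

Section \ref{sec:basics} collects the tools and outlines the argument. Section \ref{sec:shift} constructs the annihilating shift. Section \ref{sec:conc} deduces rank concentration, and gives a version of the shift over power series that handles weights. The results above are derived in Section \ref{sec:reading}. The appendices contain the extremal examples and the routine proofs.

\section{The basics}\label{sec:basics}

Extending the field does not change a linear delta-matroid. So, except in the algorithm, we take $\F$ to be algebraically closed. Spans and dimensions are over $\F$.

\subsection{Pfaffians}

A square matrix over a commutative ring is \emph{alternating} if it is skew-symmetric with zero diagonal. Its Pfaffian is $1$ in order zero and $0$ in odd order. We use the following standard identities; see, e.g., \cite{Ste90}.

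\begin{lemma}[Pfaffians]\label{lem:pf}
Let $M,N$ be alternating matrices over a commutative ring, indexed by an ordered set $E$ of even size.
\begin{enumerate}
\item $\det M=(\Pf M)^2$, and $\Pf(P^TMP)=\det P\cdot\Pf M$ for every square matrix $P$ of the same order.
\item For $e\in E$, we have $\Pf M=\sum_{f\ne e}\pm M_{ef}\Pf M_{E\setminus\{e,f\}}$.
\item $\Pf(M+N)=\sum_{X\subseteq E}\epsilon_X\Pf M_X\cdot\Pf N_{E\setminus X}$, where $\epsilon_X=\pm1$ depends only on $X$, and $\epsilon_E=1$.
\item If $M=\begin{pmatrix}P&Q\\-Q^T&S\end{pmatrix}$ with $P$ invertible, then $\Pf M=\Pf P\cdot\Pf(S+Q^TP^{-1}Q)$.
\end{enumerate}
\end{lemma}

\subsection{Twisting}

We need one fact about linear delta-matroids. It follows from Tucker's principal pivot transform.

\begin{lemma}[Pivoting \cite{Bou88}; see also \cite{GIM03}]\label{lem:pivot}
If $\cD$ is a linear delta-matroid over $\F$ and $A\in\cD$, then $\cD\sd A=\cD(K)$ for some alternating matrix $K$ over $\F$.
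\end{lemma}

Labels behave well under this operation. Put $\psi'(e):=-\psi(e)$ for $e\in A$ and $\psi'(e):=\psi(e)$ otherwise. Then $\psi(X\sd A)=\psi(A)+\psi'(X)$, and the same holds for weights. After translating the forbidden sets, we may therefore assume in Theorems \ref{thm:main} and \ref{thm:weighted} that
\begin{equation}\label{eqn:normal}
\cD=\cD(K)\qquad\text{and}\qquad A=\emptyset.
\end{equation}

\subsection{Algebras and forms}

Let $R$ be a finite-dimensional commutative $\F$-algebra. It is a product $R_1\times\cdots\times R_m$ of local algebras. Each $R_i$ has a nilpotent maximal ideal $\fm_i$ with $R_i/\fm_i=\F$. When all the $\fm_i$ vanish, $R$ is the \emph{Hadamard algebra} $\F^m$ with coordinatewise product.

Let $W$ be an $\F$-vector space of finite even dimension. An \emph{$R$-valued form} on $W$ will always mean an $\F$-bilinear map $M:W\times W\to R$ with $M(v,v)=0$ for all $v$. Let $\Alt(W)$ be the space of $\F$-valued forms. The Pfaffian of a form is taken in a basis of $W$, and a change of basis multiplies it by a nonzero scalar. The \emph{residue} of an $R_i$-valued form is its image in $\Alt(W)$ modulo $\fm_i$.

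For $l\ge0$, define the \emph{Pfaffian space}
\[
Y_l(M):=\spn\big\{\Pf\big(M(v_a,v_b)\big)_{a,b\in[2h]} \;\big|\; h\ge l,\ v_1,\ldots,v_{2h}\in W\big\}\subseteq R.
\]
Thus $Y_0(M)\supseteq Y_1(M)\supseteq\cdots$. We identify an alternating matrix with the form that it defines on the coordinate space.

\begin{lemma}[Pfaffian spaces]\label{lem:spaces}
Let $M$ be an $R$-valued form on $W$.
\begin{enumerate}
\item In every basis, $Y_l(M)$ is spanned by the principal Pfaffians of $M$ of order at least $2l$.
\item $Y_0(M)=\spn\{\Pf(M+N) \,|\, N\in\Alt(W)\}$.
\item If $N\in\Alt(W)$ vanishes on $U\times W$ for a subspace $U$ of dimension $2l$, then $\Pf(M+N)\in Y_l(M)$.
\item Suppose that $R$ is local and that $M$ takes values in its maximal ideal. If $l\ge1$ and $Y_{l-1}(M)\ne0$, then $\dim Y_l(M)\le\dim Y_0(M)-l$.
\end{enumerate}
\emph{(Proof in Appendix \ref{app:basics}.)}
\end{lemma}

The next lemma lets us work with finite groups.

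\begin{lemma}[Finite quotients]\label{lem:quotient}
Let $T$ be a finite subset of a finitely generated abelian group $\G$. Then $\G$ has a finite quotient into which $T$ maps injectively. If $p$ is a prime and $\G$ has no element of order $p$, the quotient can be chosen of order prime to $p$. \emph{(Proof in Appendix \ref{app:basics}.)}
\end{lemma}

\subsection{Proof ideas}

Suppose first that $B$ splits into $r$ pairs such that every union of pairs is feasible. Add the pairs one at a time. If $r>|F|$ and all the proper partial unions have labels in $F$, then two of these labels agree. Removing the pairs in between gives a smaller feasible set with the label of $B$. Unfortunately such a splitting need not exist. It already fails for two disjoint spanning trees of the complete graph on four vertices.

So we replace the pigeonhole principle by linear algebra. Scale the row and the column of $e$ in $K$ by $\psi(e)$, viewed as an element of the group algebra. This gives a matrix $M$ whose principal Pfaffians record both feasibility and labels. If the group has enough characters, its algebra is a Hadamard algebra, and $|F|+1$ coordinates suffice to separate the relevant labels. We can annihilate one coordinate of $\Pf(M+N)$ by prescribing two rows of $N$. For a generic choice of these rows, each surviving coordinate is again a Pfaffian, that of a Schur complement. Hence $r$ pairs of rows can annihilate $r$ coordinates.

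With nilpotents, no quotient algebra of dimension $|F|+1$ need separate the labels. For example, in characteristic $2$ the elements $0$ and $2$ of $\Z/4\Z$ coincide in every quotient of the group algebra of dimension at most $2$. Our budget must therefore be the dimension of $Y_0(M)$, and not that of the algebra. Moreover, two rows no longer annihilate a local factor. They only push it one step down the chain of Lemma \ref{lem:spaces}(4), and it may cease to be a Pfaffian in the remaining rows. We deal with this by staying with such a factor until it vanishes.

\section{An annihilating shift}\label{sec:shift}

The whole of this section is the proof of the following theorem.

\begin{theorem}[Annihilating shift]\label{thm:shift}
Let $R$ be a finite-dimensional commutative $\F$-algebra, and let $M$ be an $R$-valued form on a space $W$ of dimension $2r$. If $\dim Y_0(M)\le r$, then $\Pf(M+N)=0$ for some $N\in\Alt(W)$.
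\end{theorem}

Fix a basis of $W$ and put $\Phi(N):=\Pf(M+N)$. Write $R=R_1\times\cdots\times R_m$ as above, with projections $\pi_i:R\to R_i$.

\subsection{Free and pinned factors}

We will construct subspaces $W=W_0\supset W_1\supset\cdots$ and planes $U_j$ such that $W_{j-1}=U_j\oplus W_j$. We also construct affine spaces
\[
\Alt(W)=\cN_0\supset\cN_1\supset\cdots,
\]
where $\cN_j$ is obtained from $\cN_{j-1}$ by prescribing the values of $N$ on $U_j\times W_{j-1}$. Thus all forms in $\cN_j$ agree on $(U_1\oplus\cdots\oplus U_j)\times W$, and restriction to $W_j$ is a bijection from $\cN_j$ to $\Alt(W_j)$. Put
\[
V_j:=\spn\{\Phi(N) \,|\, N\in\cN_j\}.
\]
Then $V_0\supseteq V_1\supseteq\cdots$, and $V_0=Y_0(M)$ by Lemma \ref{lem:spaces}(2). Our goal is to reach $V_j=0$.

Call $i\in[m]$ \emph{live} at time $j$ if $\pi_i(V_j)\ne0$. An index that is live at some time was live at all earlier times. At time $j$ we assign to every live index one of two states, together with a \emph{current form} in $\Alt(W_j)$.
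\begin{itemize}
\item \emph{Free.} We have a unit $u_{i,j}\in R_i$ and an $R_i$-valued form $M_{i,j}$ on $W_j$ such that
\begin{equation}\label{eqn:free}
\pi_i\Phi(N)=u_{i,j}\Pf\big(M_{i,j}+N|_{W_j}\big)\qquad\text{for all }N\in\cN_j.
\end{equation}
The current form is the residue $C_{i,j}$ of $M_{i,j}$.
\item \emph{Pinned since time $\tau$}, where $\tau<j$. The index was free at time $\tau$, and every $N\in\cN_j$ satisfies
\begin{equation}\label{eqn:pinned}
N=-C_{i,\tau}\qquad\text{on }(U_{\tau+1}\oplus\cdots\oplus U_j)\times W_\tau.
\end{equation}
The current form is the restriction of $C_{i,\tau}$ to $W_j$.
\end{itemize}
We also maintain the invariant:
\begin{equation}\label{eqn:inv}
\text{all live pinned indices have the same current form.}
\end{equation}
At time $0$ every index is free, with $u_{i,0}=1$ and $M_{i,0}=\pi_i\circ M$.

\subsection{Prescribing two rows}\label{sec:step}

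Suppose that $j<r$ and $V_j\ne0$. Choose a live index $a$, and choose it pinned if there is a live pinned index. Let $C$ be its current form.

Consider the forms $C_{i,j}-C$, where $i$ ranges over the free indices with $C_{i,j}\ne C$. They are finitely many and nonzero, and $\F$ is infinite. So there are linearly independent $v,v'\in W_j$ such that
\begin{equation}\label{eqn:generic}
(C_{i,j}-C)(v,v')\ne0\qquad\text{for all these }i.
\end{equation}
Let $U_{j+1}:=\spn\{v,v'\}$, and let $W_{j+1}$ be any complement of $U_{j+1}$ in $W_j$. Define $\cN_{j+1}$ by prescribing
\[
N=-C\qquad\text{on }U_{j+1}\times W_j.
\]
Each index $i$ that was live at time $j$ gets its new state as follows.

\smallskip\noindent
\emph{Case 1: $i$ is pinned since $\tau$.} By \eqref{eqn:inv} and the choice of $a$, its current form is $C$. So the new prescription reads $N=-C_{i,\tau}$ on $U_{j+1}\times W_j$. Together with \eqref{eqn:pinned} and antisymmetry, this gives \eqref{eqn:pinned} at time $j+1$. The index stays pinned since $\tau$.

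\smallskip\noindent
\emph{Case 2: $i$ is free and $C_{i,j}=C$.} Then \eqref{eqn:pinned} holds at time $j+1$ with $\tau=j$. The index becomes pinned since $j$.

\smallskip\noindent
\emph{Case 3: $i$ is free and $C_{i,j}\ne C$.} For $N\in\cN_{j+1}$, write $M_{i,j}+N|_{W_j}$ in blocks with respect to $U_{j+1}\oplus W_{j+1}$:
\[
\begin{pmatrix}P&Q\\-Q^T&M_{i,j}|_{W_{j+1}}+N|_{W_{j+1}}\end{pmatrix}.
\]
The blocks $P$ and $Q$ are those of $M_{i,j}-C$, so they do not depend on $N$. By \eqref{eqn:generic}, $\Pf P$ has a nonzero residue and is therefore a unit of $R_i$. Lemma \ref{lem:pf}(4) now gives \eqref{eqn:free} at time $j+1$, with
\[
M_{i,j+1}:=M_{i,j}|_{W_{j+1}}+Q^TP^{-1}Q.
\]
Here $u_{i,j+1}$ is $u_{i,j}\Pf P$ times a nonzero scalar that accounts for the change of basis. The index stays free.

\smallskip
The indices in Cases 1 and 2 all have the new current form $C|_{W_{j+1}}$, so \eqref{eqn:inv} is preserved. The chosen index $a$ falls under one of these two cases.

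\subsection{Counting dimensions: Finishing Theorem \ref{thm:shift}}

\begin{claim}\label{clm:drop}
For every time $j$ that the construction reaches, $\dim V_j\le\dim V_0-j$.
\end{claim}

\begin{proof}
We use induction on $j$, the case $j=0$ being trivial. Consider the step from $j$ to $j+1$, with its chosen index $a$. There is a time $\tau\le j$ at which $a$ was free, such that \eqref{eqn:pinned} holds for $a$ at time $j+1$. Put
\[
l:=j+1-\tau,\qquad u:=u_{a,\tau},\qquad L:=M_{a,\tau}-C_{a,\tau}.
\]
The form $L$ takes values in $\fm_a$. By \eqref{eqn:free},
\[
\pi_a\Phi(N)=u\Pf(L+N')\quad\text{for all }N\in\cN_\tau,\qquad\text{where }N':=N|_{W_\tau}+C_{a,\tau}.
\]
As $N$ ranges over $\cN_\tau$, the form $N'$ ranges over all of $\Alt(W_\tau)$. Hence Lemma \ref{lem:spaces}(2) gives
\[
\pi_a(V_\tau)=u\,Y_0(L).
\]
Next, let $\tau\le h\le j+1$ and $N\in\cN_h$. On $(U_{\tau+1}\oplus\cdots\oplus U_h)\times W_\tau$, the form $N$ agrees with every member of $\cN_{j+1}$. So $N'$ vanishes there, by \eqref{eqn:pinned}. Lemma \ref{lem:spaces}(3) gives
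\[
\pi_a(V_h)\subseteq u\,Y_{h-\tau}(L).
\]
Since $a$ is live at time $j$, the case $h=j$ shows that $Y_{l-1}(L)\ne0$. The case $h=j+1$ and Lemma \ref{lem:spaces}(4) then show that $\pi_a(V_{j+1})$ has codimension at least $l$ in $\pi_a(V_\tau)$. Therefore $V_{j+1}$ has codimension at least $l$ in $V_\tau$. By the induction hypothesis at time $\tau$,
\[
\dim V_{j+1}\le\dim V_\tau-l\le\dim V_0-\tau-l=\dim V_0-(j+1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:shift}]
Repeat the step of Section \ref{sec:step} until $V_j=0$ or $j=r$. In the second case, Claim \ref{clm:drop} gives $\dim V_r\le\dim Y_0(M)-r\le0$. So we stop with $V_j=0$ in either case, and any $N\in\cN_j$ satisfies $\Pf(M+N)=0$.
\end{proof}

\section{Low-support rank concentration}\label{sec:conc}

\subsection{Over any commutative algebra}

The shift shows that a large principal Pfaffian is redundant.

\begin{theorem}[Small Pfaffians suffice]\label{thm:conc}
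Let $M$ be an alternating matrix over a nonzero finite-dimensional commutative $\F$-algebra. Suppose that its principal Pfaffians span a space of dimension at most $k$. Then that space is spanned by the $\Pf M_X$ with $|X|\le2(k-1)$.
\end{theorem}

\begin{proof}
Let $|X|=2r$ with $r\ge k$. By Lemma \ref{lem:spaces}(1), $\dim Y_0(M_X)\le k\le r$. So Theorem \ref{thm:shift} gives a scalar matrix $N$ with $\Pf(M_X+N)=0$. By Lemma \ref{lem:pf}(3),
\[
\Pf M_X=-\sum_{Z\subsetneq X}\epsilon_Z\Pf N_{X\setminus Z}\cdot\Pf M_Z.
\]
Principal Pfaffians of odd order vanish, so induction on $|X|$ completes the proof.
\end{proof}

\subsection{Over a Hadamard algebra, integrally}

Weights will be recorded as powers of a variable $t$, and the shift must then have no poles at $t=0$. In the absence of nilpotents this can be arranged by a direct argument. Let $\cO:=\F[[t]]$.

\begin{lemma}[Integral shift]\label{lem:integral}
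Let $K_1,\ldots,K_k$ be alternating matrices of order $2r$ over $\cO$, with $k\le r$. Then there is an alternating matrix $N$ over $\cO$ such that $\Pf(K_j+N)=0$ for all $j\in[k]$.
\end{lemma}

\begin{proof}
We regard the matrices as forms on $\cO^{2r}$. We first choose $v_1,\ldots,v_k\in\cO^{2r}$, linearly independent modulo $t$, such that
\begin{equation}\label{eqn:compatible}
K_i(v_i,v_j)=K_j(v_i,v_j)\qquad\text{for all }i<j.
\end{equation}
Suppose that $v_1,\ldots,v_{j-1}$ have been chosen. The vectors $v_j$ satisfying \eqref{eqn:compatible} form the kernel of a linear map $\cO^{2r}\to\cO^{j-1}$. The image of this map is free, so its kernel is a direct summand of rank at least $2r-j+1$. This exceeds $j-1$, because $j\le r$. Hence the kernel contains a vector that is independent of $v_1,\ldots,v_{j-1}$ modulo $t$.

Extend $v_1,\ldots,v_k$ to a basis $v_1,\ldots,v_{2r}$ of $\cO^{2r}$. Define
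\[
N(v_j,v_h):=-K_j(v_j,v_h)\qquad\text{for }j\in[k],\ h\in[2r].
\]
By \eqref{eqn:compatible}, these values are alternating on the pairs with $j,h\le k$. So they extend to an alternating form $N$ on $\cO^{2r}$. In this basis the $j$-th row of $K_j+N$ is zero, and hence its Pfaffian vanishes.
\end{proof}

\section{Reading off the proximity bounds}\label{sec:reading}

\subsection{Proof of Theorem \ref{thm:main}}

Assume \eqref{eqn:normal}. Let $B$ be an inclusion-minimal feasible $F$-avoiding subset of $B_0$, and put $\beta:=\psi(B)$. Every feasible proper subset of $B$ has its label in $F$.

We may take $\G$ to be generated by $F$ and the labels. By Lemma \ref{lem:quotient}, it has a finite quotient $\G'$ into which $F\cup\{\beta\}$ maps injectively. Let $R:=\F[\G']$, and write $[\gamma]\in R$ for the basis element determined by $\gamma\in\G$. The elements $[\gamma]$ with $\gamma\in F\cup\{\beta\}$ are linearly independent.

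Define an alternating matrix $M$ over $R$, indexed by $B$, by
\[
M_{ef}:=[\psi(e)]\,K_{ef}\,[\psi(f)].
\]
By Lemma \ref{lem:pf}(1), $\Pf M_X=\Pf K_X\cdot[\psi(X)]$ for all $X\subseteq B$. So $\Pf M_B$ is a nonzero multiple of $[\beta]$, while
\[
\Pf M_X\in\spn\{[\gamma] \,|\, \gamma\in F\}\qquad\text{for all }X\subsetneq B.
\]
Thus the principal Pfaffians of $M$ span at most $|F|+1$ dimensions, and $\Pf M_B$ is not in the span of the others. Theorem \ref{thm:conc}, with $k=|F|+1$, forces $|B|\le2|F|$. \qed

\subsection{Proof of Theorem \ref{thm:weighted}}

Assume \eqref{eqn:normal}. Only the comparisons between weights of subsets of $E$ matter. They form a finite system of homogeneous linear equations and strict inequalities with integer coefficients, so we may take $w$ to be integer-valued. Since $\emptyset$ has minimum weight, $w(X)\ge0$ for all $X\in\cD$.

Among the minimum-weight good sets, choose $B$ of least size, say $|B|=2r$. Put $k:=\prod_i(|F_i|+1)$. Suppose for a contradiction that $r\ge k$.

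Fix $i$, and take $\G_i$ to be generated by $F_i$ and the labels. By Lemma \ref{lem:quotient}, the set $F_i\cup\{\psi_i(B)\}$ maps injectively into a finite quotient of $\G_i$ whose order is invertible in $\F$. The characters of this quotient span all $\F$-valued functions on it. So some $|F_i|+1$ of them restrict to a basis of the functions on $F_i\cup\{\psi_i(B)\}$. Let $\phi_i$ be the combination of these characters that is $1$ at $\psi_i(B)$ and $0$ on $F_i$. Multiplying out, we obtain
\[
\phi(X):=\prod_{i\in[m]}\phi_i(\psi_i(X))=\sum_{j\in[k]}c_j\prod_{e\in X}z_j(e),
\]
with $c_j,z_j(e)\in\F$. Here $\phi(B)=1$, and $\phi(X)=0$ for every feasible $X$ that is not good.

For $j\in[k]$, define an alternating matrix $K_j$, indexed by $B$, by
\[
(K_j)_{ef}:=z_j(e)\,z_j(f)\,t^{w(e)+w(f)}K_{ef}.
\]
If $K_{ef}\ne0$ then $\{e,f\}$ is feasible, so $w(e)+w(f)\ge0$. Hence $K_j$ has entries in $\cO$. Take $N$ from Lemma \ref{lem:integral}. By Lemma \ref{lem:pf}(1) and (3),
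\[
0=\sum_{j\in[k]}c_j\Pf(K_j+N)=\sum_{X\subseteq B}\epsilon_X\,\phi(X)\,t^{w(X)}\Pf K_X\cdot\Pf N_{B\setminus X}.
\]
The term $X=B$ equals $t^{w(B)}\Pf K_B$, where $\Pf K_B$ is a nonzero scalar. Any other nonzero term comes from a good set $X\subsetneq B$. Such a set has $w(X)>w(B)$, by the choice of $B$. Since $N$ has entries in $\cO$, that term is divisible by $t^{w(B)+1}$. So the sum is nonzero, a contradiction. Hence $r\le k-1$. \qed

\subsection{Proof of Corollary \ref{cor:unique}}

Let $F$ be the set of labels of the feasible sets other than $B$. Then $B$ is the only $F$-avoiding feasible set, and Theorem \ref{thm:main} gives $|F|\ge|A\sd B|/2$. \qed

\subsection{Proof of Corollary \ref{cor:algo}}

After twisting by $S$ and adjusting the labels and $g$, we may assume that $\cD=\cD(K)$. Put $q:=|\G|$. Apply Theorem \ref{thm:main} with $A=\emptyset$ and $F=\G\setminus\{g\}$. It shows that if a solution exists, then there is one of size at most $2q-2$.

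Enumerate the nonnegative integer vectors $(c_\gamma)_{\gamma\in\G}$ with $\sum_\gamma c_\gamma\le2q-2$ and $\sum_\gamma c_\gamma\gamma=g$. There are at most $\binom{3q-2}{q}\le6.75^q$ of them. Discard those in which some $c_\gamma$ exceeds the number of elements with label $\gamma$.

For each remaining vector, the sets with exactly $c_\gamma$ elements of each label $\gamma$ are the bases of a partition matroid. This matroid is represented by Vandermonde blocks, so its bases form a linear delta-matroid. Place it on a disjoint copy $\{e' \,|\, e\in E\}$ of $E$, and take the direct sum with $\cD$. We need a feasible set of this direct sum that is a union of pairs $\{e,e'\}$. This is the linear delta-matroid parity problem. Geelen, Iwata and Murota \cite{GIM03} solve it deterministically with polynomially many field operations, given a representation. \qed

\section{Conclusion}

A set that avoids $k$ forbidden labels, if one exists, can be found within distance $2k$ of any feasible set of a linear delta-matroid. The reason is that a suitable shift turns a shortage of labels into a linear dependence among Pfaffians. Two questions remain beyond this proof. The first is whether Theorem \ref{thm:main} holds for all delta-matroids, which would include the full Proximity Conjecture. The second is whether the condition on the characteristic can be dropped from Theorem \ref{thm:weighted}. The obstacle there is that the Schur complements in Section \ref{sec:step} may acquire poles in their nilpotent parts.

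\appendix

\section{Disjoint pairs: The extremal examples}\label{app:sharp}

The following construction extends the known lower-bound examples for matroids \cite{HIMOS24,GMOSY25}. Fix $k_1,\ldots,k_m\ge0$. Put $q_0:=1$ and $q_i:=(k_i+1)q_{i-1}$, and let $r:=q_m-1$.

Let $K$ be the direct sum of $r$ copies of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. Then $\cD(K)$ consists of all unions of $r$ disjoint pairs. Let $\G_i:=\Z/q_i\Z$, and let $\psi_i$ give the labels $1$ and $0$ to the two elements of each pair. Put
\[
F_i:=\{cq_{i-1}-1 \,|\, 1\le c\le k_i\}\subseteq\G_i,
\]
so that $|F_i|=k_i$.

A union of $j$ pairs avoids $F_1,\ldots,F_i$ if and only if $q_i$ divides $j+1$. Indeed, suppose that $q_{i-1}$ divides $j+1$. Then $j+1\equiv cq_{i-1}\pmod{q_i}$ for a unique $c\in\{0,\ldots,k_i\}$, and $F_i$ excludes exactly the values $c\ne0$.

So the only good set is the union of all $r$ pairs, at distance $2(q_m-1)$ from $A=\emptyset$. With zero weights and $\ch\F=0$, this shows that Theorem \ref{thm:weighted} is sharp. The case $m=1$ shows that Theorem \ref{thm:main} is sharp over every field.

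\section{Missing proofs of Section \ref{sec:basics}}\label{app:basics}

\subsection{Proof of Lemma \ref{lem:spaces}}

\begin{proof}
(1) The Pfaffian of $(M(v_a,v_b))_{a,b}$ is $\F$-linear in each $v_a$, since each index occurs exactly once in each of its terms. By Lemma \ref{lem:pf}(1), it vanishes when two of the vectors coincide, and it changes only by a sign when they are permuted. Expanding the $v_a$ in a basis therefore writes it as a combination of principal Pfaffians of the same order.

(2) By Lemma \ref{lem:pf}(3), every $\Pf(M+N)$ lies in $Y_0(M)$. Conversely, let $\lambda:R\to\F$ be a linear functional that vanishes on all the $\Pf(M+N)$. Fix a basis of $W$, indexed by $E$. Then
\[
\sum_{X\subseteq E}\epsilon_X\,\lambda(\Pf M_X)\Pf N_{E\setminus X}=0\qquad\text{for all }N\in\Alt(W).
\]
As polynomials in the entries of $N$, the $\Pf N_Z$ with $|Z|$ even are nonzero, and no two of them share a monomial. Since $\F$ is infinite, $\lambda(\Pf M_X)=0$ for all $X$. By (1), $\lambda$ vanishes on $Y_0(M)$.

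(3) Extend a basis of $U$ to a basis of $W$, indexed by $E$, and apply Lemma \ref{lem:pf}(3). The factor $\Pf N_{E\setminus X}$ is zero unless $X$ contains all $2l$ basis vectors of $U$.

(4) Let $\fm$ be the maximal ideal. Write $Y_h$ for $Y_h(M)$, and $\fm Y_h$ for the span of the products of elements of $\fm$ and $Y_h$. Lemma \ref{lem:pf}(2) gives $Y_{h+1}\subseteq\fm Y_h$. If $Y_{h+1}=Y_h$, then $Y_h\subseteq\fm Y_h\subseteq\fm^2Y_h\subseteq\cdots$, and so $Y_h=0$ because $\fm$ is nilpotent. For $h\le l-1$ we have $Y_h\supseteq Y_{l-1}\ne0$. Hence all the inclusions $Y_0\supset Y_1\supset\cdots\supset Y_l$ are strict.
\end{proof}

\subsection{Proof of Lemma \ref{lem:quotient}}

\begin{proof}
Write $\G=\Z^a\times H$ with $H$ finite. For every sufficiently large prime $q$, the map to $(\Z/q\Z)^a\times H$ is injective on $T$. If $\G$ has no element of order $p$, then $p$ does not divide $|H|$, and we may take $q\ne p$.
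\end{proof}

\end{document}
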